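\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\title{{\bf A short proof of the braided tensor category theorem for
generalized modules for a M\"obius or conformal vertex algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

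\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky and Zhang proved that a category of strongly graded
generalized modules for a M\"obius or conformal vertex algebra is a
braided tensor category if it is closed under tensor products and
contragredients and satisfies suitable convergence and expansion
conditions. We give a short, self-contained proof. The associativity
isomorphisms come from one comparison of coefficients in a Ward
identity. The coherence properties come from Laurent's theorem and
the fact that the monodromy of a composite of intertwining operators
is a module endomorphism. The original hypothesis of regular singular
points is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HL} and \cite{H1}, Huang and Lepowsky developed a tensor
product theory for modules for a vertex operator algebra. Huang,
Lepowsky and Zhang \cite{HLZ} extended it to modules on which $L(0)$
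need not act semisimply. Their main theorem, stated in Section 12.4 of
\cite{HLZ} and in final form in \cite{HLZ8}, produces a braided tensor
category from a category of such modules. The present work proves this
theorem (Theorem \ref{main}) for the same algebras and modules, and with
the same tensor product, unit, braiding and associativity isomorphisms.
The expansion condition is understood in the precise form that its
authors gave it in \cite{HLZ6}; Remark \ref{compare} compares the
hypotheses.

\subsection{Earlier work}

The proof in \cite{HLZ} runs through Sections 3--10 and 12 of that
paper. It uses logarithmic formal calculus, two kinds of tensor
product, and compatibility conditions on the duals of tensor products
of two and of three modules. For coherence it uses regular singular
points and tensor products of elements at configurations where the
defining series may diverge. Huang later allowed certain complex
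weights \cite{H2}, and generalized the theory so that it applies to
$C_1$-cofinite modules \cite{H3}. Moriwaki \cite{Mo} used differential
equations to construct a pseudo-braided structure on a category of
$C_1$-cofinite modules, and recovered the braided tensor category in the
rational $C_2$-cofinite case. The theorem considered here has no
cofiniteness hypothesis.

Several of our ingredients are known. Ward identities, and their
expansion as two points collide, belong to the theory of conformal
blocks \cite{TUY}, \cite{NT}; see also \cite{KL}. Coherence by analytic
continuation goes back to \cite{MS} and \cite{Dr}, and our Lemma
\ref{step} plays the part of the gluing theorem of \cite{Mo}. The
use of a rescaling to study the terms of an expansion is from \cite{H1}
and \cite{HLZ}. The description of the structure maps by one universal
intertwining operator follows \cite{CKM}. The inversion of a surjective
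associativity map by means of the braiding and finite-dimensionality
appears, for twisted modules for strongly rational algebras, in
\cite{X}.

\subsection{The method}

Two observations shorten the proof. First, let two of three points
collide. The Ward identity for the three points is then equivalent to
two identities among the terms of the expansion (Lemma \ref{coeff}).
Read in one direction, this says that products of intertwining operators
satisfy the Ward identity. Read in the other, it factors a product as an
iterate.

Second, by the universal property, the monodromy of a composite of
intertwining operators in any one variable is an endomorphism of an
iterated tensor product module. It therefore satisfies a polynomial
equation on each finite-dimensional homogeneous subspace (Lemma
\ref{mono}). With Laurent's theorem, this replaces the theory of
regular singular points.

Section 2 contains the definitions and the hypotheses. Section 3
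treats composites of intertwining operators. We construct the
associativity isomorphisms in Section 4 and prove coherence in Section 5.
From the earlier theory we use only the definitions, including that of
the contragredient module \cite{FHL}. The existence of tensor products
is a hypothesis of the theorem, and we do not discuss criteria for
verifying the hypotheses.

\section{The setting}

In this section we write the definition of intertwining map as a Ward
identity, prove a lemma on series, and state our assumptions.

\subsection{Modules and intertwining maps}

Let $A\subset\tilde A$ be abelian groups and $V$ a strongly $A$-graded
M\"obius vertex algebra; this includes the conformal case. A {\it module}
is a strongly $\tilde A$-graded generalized $V$-module
\cite[Section 2]{HLZ}. Thus
\[
W=\coprod_{\beta\in\tilde A,\ n\in\C}W^{(\beta)}_{[n]},
\]
where $n$ is the {\it weight} (the generalized eigenvalue of $L(0)$),
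each summand is finite dimensional, and $W^{(\beta)}_{[n+k]}=0$ for all
sufficiently negative integers $k$. The contragredient $W'$ is the
graded dual. Its vertex operators are the transposes of
$Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1})$, its $L(j)$ is the transpose of
$L(-j)$, and $W''=W$.

We put $\overline W=\prod_nW_{[n]}$, with projections $\pi_n$, and
extend module maps to these completions. Convergence and analyticity in
$\overline W$ are understood after pairing with each $w'\in W'$. Vectors
are taken homogeneous in both gradings when convenient. Operators
act on functionals on the right: $w'a=w'\circ a$. The lower bound on
weights makes $e^{cL(-1)}$ act on $W'$ and on $\overline{W^{(\beta)}}$.

To treat $\mathfrak{sl}(2)$ together with $V$, introduce a symbol
$\omega$ of weight $2$ with modes $\omega_k=L(k-1)$, $k=0,1,2$. The letter
$v$ will stand for $\omega$ or for a homogeneous element of $V$. When
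$v=\omega$, the function $f$ below is restricted to polynomials of degree
at most $2$. In all cases
\begin{equation}\label{comm}
[L(-1),v_k]=-kv_{k-1},\qquad [L(0),v_k]=d_kv_k,\qquad d_k=\wt v-k-1.
\end{equation}
For a rational function $f$ with Laurent expansion $\sum f_k(x-z)^k$ at
$z\in\C$, put $v[f]_z=\sum f_kv_k$. Define $v[f]_\infty$ in the same way
from the expansion $\sum f_kx^k$ at $\infty$. The first sum is finite on
each vector of $W$, and the second on each vector of $W'$.

\begin{defi}{\rm
Let $z_1,\dots,z_r\in\C$ be distinct. An {\it intertwining map at
$(z_1,\dots,z_r)$} is a linear map
$I:W_1\otimes\cdots\otimes W_r\to\overline W$, compatible with the
$\tilde A$-gradings, which satisfies the {\it Ward identity}
\begin{equation}\label{ward}
\langle w'v[f]_\infty,I(w_1\otimes\cdots\otimes w_r)\rangle
=\sum_{j=1}^r\langle w',I(w_1\otimes\cdots\otimes v[f]_{z_j}w_j
\otimes\cdots\otimes w_r)\rangle
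\end{equation}
for every rational $f$ whose finite poles are among the $z_j$.}
\end{defi}

At $(z,0)$ these are exactly the $P(z)$-intertwining maps of \cite{HLZ}.
Indeed, (\ref{ward}) for $f=x^a(x-z)^b$ is the coefficient of
$x_0^{-b-1}x_1^{-a-1}$ in their Jacobi identity, and $v=\omega$ gives
their $\mathfrak{sl}(2)$-bracket relations. The vertex operator map
$Y(\cdot,z)$ of a module is an example.

\begin{lemma}\label{cov}
If $I$ is an intertwining map at $(z_j)$, then $e^{cL(-1)}I$ is one at
$(z_j+c)$, and $e^{sL(0)}I\circ(e^{-sL(0)}\otimes\cdots\otimes e^{-sL(0)})$
is one at $(e^sz_j)$.
\end{lemma}
\pf We have $v[f(x+c)]_z=v[f]_{z+c}$ for $z\in\C$, and (\ref{comm}) gives
\begin{align*}
v[f]_\infty e^{cL(-1)}&=e^{cL(-1)}v[f(x+c)]_\infty,\\
e^{-sL(0)}v[f]_{e^sz}e^{sL(0)}&=e^{s(1-\wt v)}v[f(e^sx)]_z
\qquad(z\in\C\cup\{\infty\}).
\end{align*}
Substitute these in (\ref{ward}). \epfv

A variable raised to nonintegral powers always carries a choice of
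logarithm. For positive values this is the real one unless otherwise
specified, and $e^{\pm\pi i}z$ has logarithm $\log z\pm\pi i$. For a
$P(1)$-intertwining map $I$, put
\begin{equation}\label{YI}
\Y_I(w_1,z)w_2=z^{L(0)}I(z^{-L(0)}w_1\otimes z^{-L(0)}w_2).
\end{equation}
By Lemma \ref{cov}, $I\mapsto\Y_I(\cdot,z)$ is a bijection onto the
$P(z)$-intertwining maps. The component of weight $n$ in (\ref{YI}) is
$z^{n-\wt w_1-\wt w_2}$ times a polynomial in $\log z$. Differentiating
(\ref{YI}) and using (\ref{ward}) with $v=\omega$ and $f=x,1$, we get
\begin{equation}\label{der}
\frac{d}{dz}\Y_I(w_1,z)=\Y_I(L(-1)w_1,z)=[L(-1),\Y_I(w_1,z)].
\end{equation}
Thus $\Y_I$ is a logarithmic intertwining operator.

\subsection{Logarithmic series}

A {\it logarithmic series} in $z=(z_1,\dots,z_r)$ is a series
$\sum_{a\in\C^r}z^aq_a(\log z)$ in which the $q_a$ are polynomials of
bounded degree and only finitely many values of $\mathrm{Im}\,a$ occur.
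For a variable $u$, let $\sigma_u$ be the substitution
$\log u\mapsto\log u+2\pi i$.

\begin{lemma}\label{series}
{\rm(a)} If a logarithmic series converges absolutely for $\log z$ in an
open set $O$, then $\sum|z^a|\,\|q_a\|$ converges locally uniformly on
$O+i\R^r$, for any norm on polynomials. The sum is holomorphic, and its
germ at any point determines the terms.

{\rm(b)} Let $g$ be a holomorphic function of $\log z$, for $z$ in a
connected Reinhardt domain in $(\C^\times)^r$. Suppose that
$p(\sigma_{z_j})g=0$ for all $j$ and some polynomial $p\ne0$. Then $g$ is
the sum of an absolutely convergent logarithmic series. If $g$ depends
holomorphically on parameters, with $p$ fixed, so do the coefficients.
\end{lemma}
\pf (a) Fix $s_0\in O$. Choose finitely many points $s_j$ in
$O\cap(s_0+i\R^r)$ such that $\sum_j|q(s_j)|$ is a norm on the polynomials
of the given degree. The ratios $|e^{a\cdot s_j}/e^{a\cdot s_0}|$ take
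finitely many values, so $\sum|e^{a\cdot s_0}|\,\|q_a\|<\infty$. Doing this
at the vertices of a small real cube about $s_0$, and using the convexity
of the exponential, gives local uniformity.

For uniqueness we may treat one variable at a time. Suppose that the
sum vanishes near $s_0$, hence on $s_0+i\R$, but that some term is nonzero.
Let $b$ be the least imaginary part of an exponent that occurs, and $N$
the largest degree of a $q_a$ with $\mathrm{Im}\,a=b$. Let $c_a$ be the
coefficient of degree $N$ in $q_a$. Put $\log z=s_0+i\tau$ and multiply by
$e^{b\tau}(i\tau)^{-N}$. We find that the uniformly convergent series
\[
\sum_{\mathrm{Im}\,a=b}c_ae^{as_0}e^{i\tau\,\mathrm{Re}\,a}
\]
tends to $0$ as $\tau\to+\infty$. Its mean value against
$e^{-i\tau\,\mathrm{Re}\,a}$ is $c_ae^{as_0}$, so all these $c_a$ vanish,
a contradiction.

(b) We may assume $p(0)\ne0$. Let $\mathbf g$ be the vector of the functions
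$\sigma_{z_1}^{k_1}\cdots\sigma_{z_r}^{k_r}g$, $0\le k_j<\deg p$. Then
$\sigma_{z_j}\mathbf g=e^{2\pi iH_j}\mathbf g$, where $2\pi iH_j$ is a
logarithm of the companion matrix of $p$, acting on the index $k_j$. The
$H_j$ commute, so $z_1^{-H_1}\cdots z_r^{-H_r}\mathbf g$ is single valued.
It has a Laurent expansion with coefficients given by Cauchy integrals.
\epfv

\subsection{The assumptions}

The three assumptions below are in force for the rest of this work.

\begin{assum}\label{as1}
$\cC$ is a full subcategory of the category of modules. It contains $V$
and is closed under contragredients and under $P(z)$-tensor products for
some $z\in\C^\times$.
\end{assum}

We take $\cC$ to be closed under isomorphism, which is harmless. The last
condition means that among the $P(z)$-intertwining maps from
$W_1\otimes W_2$ into objects of $\cC$ there is a universal one. By Lemma
\ref{cov} we may take $z=1$. Write $W_1\boxtimes W_2$ for the universal
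object and $\Y$ for the corresponding operator (\ref{YI}). For any $z$,
every $P(z)$-intertwining map into an object of $\cC$ is then
$\eta\,\Y(\cdot,z)$ for a unique module map $\eta$. The formula
\[
(\eta_1\boxtimes\eta_2)\Y(w_1,z)w_2=\Y(\eta_1w_1,z)\eta_2w_2
\]
makes $\boxtimes$ a $\C$-bilinear bifunctor.

\begin{assum}[Convergence]\label{as2}
For $r=2,3$, the product $\Y(w_1,z_1)\cdots\Y(w_r,z_r)w_{r+1}$, summed over
the intermediate weights, converges absolutely for $|z_1|>\cdots>|z_r|>0$.
It extends to a multivalued analytic function on the region $z_j\ne0$,
$z_j\ne z_k$ $(j\ne k)$.
\end{assum}

For the expansion condition, let $X=W_1\otimes W_2$. For $t\ne0$ define
operators on $X$ by
\[
v[f]_\inn=v[f]_t\otimes1+1\otimes v[f]_0 .
\]
Take $t=1$, and let the operators $v[x^k]_\inn$ act on $X^*$ on the right.
{\it Weights} in $X^*$ are generalized eigenvalues of
\[
D=\omega[x]_\inn=(L(0)+L(-1))\otimes1+1\otimes L(0).
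\]
The operators $Y'_{P(1)}$ and $L'_{P(1)}(j)$ of \cite[Section 5.2]{HLZ}
are given by the contragredient formulas, with $v[x^k]_\inn$ in place of
$v_k$. So a doubly graded stable subspace $U\subset X^*$ is an object of
$\cC$ precisely when $U=M'$ for an object $M$, with
$\lambda v_k=\lambda v[x^k]_\inn$ for $\lambda\in U$.

\begin{defi}\label{expandable}{\rm
A functional $\mu\in X^*$ is {\it expandable} if there are
$\lambda_n\in X^*$ ($n\in\C$), each a finite sum of $\tilde A$-homogeneous
elements of weight $n$, such that:
\begin{enumerate}
\item[(i)] For each $\xi\in X$, $\sum_n(\lambda_ne^{sD})(\xi)$ is a
logarithmic series in $e^s$ which converges absolutely near $s=0$ and has
the sum $\mu(\xi)$ at $s=0$.
\item[(ii)] The smallest doubly graded stable subspace $U_{\lambda_n}$
containing $\lambda_n$ is an object of $\cC$.
\end{enumerate}}
\end{defi}

By Lemma \ref{series}(a) we may differentiate the series in (i) term by
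term, and we obtain
\begin{equation}\label{taylor}
\sum_n(\lambda_ne^{sD})(\xi)=\sum_{k\ge0}\frac{s^k}{k!}\,\mu(D^k\xi).
\end{equation}
Hence (i) determines the $\lambda_n$ uniquely.

\begin{assum}[Expansion]\label{as3}
Let $I_1:W_1\otimes M\to\overline W$ be a $P(3)$-intertwining map and
$I_2:W_2\otimes W_3\to\overline M$ a $P(2)$-intertwining map, among objects
of $\cC$. For all $w'\in W'$ and $w_3\in W_3$, the functional
\[
w_1\otimes w_2\mapsto\langle w',I_1(w_1\otimes I_2(w_2\otimes w_3))\rangle
\]
is expandable.
\end{assum}

\begin{rema}\label{compare}{\rm
These assumptions are a part of the hypotheses of the Huang--Lepowsky--Zhang
theorem (Assumptions 10.1 and 12.1 of \cite{HLZ}; Assumptions 10.1, 12.1 and
12.2 of \cite{HLZ6}, \cite{HLZ8}). There Assumption \ref{as2} is stated for
$r=3$, and $r=2$ follows by inserting the vacuum. Assumption \ref{as3} is
the expansion condition for products at $(z_1,z_2)=(3,2)$; for the
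alternative form see Remark \ref{other}. In \cite{HLZ6}, $U_{\lambda_n}$ is
only required to be a submodule of an object of $\cC$. This gives (ii),
since $\cC$ is there closed under homomorphic images as well as
contragredients. We omit the hypotheses of regular singular points, real
weights and unique expansion sets for intertwining operators.

The wording of \cite{HLZ} needs one comment. It speaks of ``the'' series
$\sum\lambda_n$ but mentions convergence only at $s=0$. Such convergence
does not give uniqueness: the Taylor coefficients $c_n$ of
$\exp(-(1-q)^{-1/2})$ satisfy $\sum n^kc_n=0$, absolutely, for all
$k\ge0$. The proof in \cite[Section 9]{HLZ} does sum the series at
$s\ne0$, and in \cite{HLZ6} the condition is stated with convergence near
$s=0$, bounded degrees and real $n$. That is the meaning adopted in (i). We
claim nothing for a series known to converge only at $s=0$.}
\end{rema}

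\section{Products and iterates of intertwining operators}

In this section we prove a spanning property, bound the monodromy of
composites, and construct the commutativity isomorphisms. From now on all
modules named are objects of $\cC$. For $\xi=w_1\otimes w_2$ we write
$\Y(z)\xi=\Y(w_1,z)w_2$.

\begin{lemma}\label{span}
For each $z$, the weight components of the elements $\Y(z)\xi$ span
$W_1\boxtimes W_2$.
\end{lemma}
\pf We first show that for any object $M$, the submodule $K\subset M'$
generated by a homogeneous vector $m'$ is in $\cC$. Define
$j:M'\to(V\otimes M)^*$ by $j(m')(u\otimes m)=\langle m',Y(u,1)m\rangle$.
It is injective and respects the gradings and right actions, so
$K\simeq U_{j(m')}$. In Assumption \ref{as3} take
\[
I_1=Y(\cdot,3),\quad I_2(m\otimes u)=e^{2L(-1)}Y(u,-2)m,\quad
w_3=\mathbf 1,\quad w'=m'e^{-2L(-1)}.
\]
By (\ref{der}) and Taylor's theorem, the resulting functional is
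\[
u\otimes m\mapsto\langle m',e^{-2L(-1)}Y(u,3)e^{2L(-1)}m\rangle
=j(m')(u\otimes m).
\]
By uniqueness, its expansion consists of the single term $j(m')$. So $K$
is in $\cC$.

Now let $M=W_1\boxtimes W_2$. By (\ref{ward}), the annihilator of the
elements $\Y(z)\xi$ is a doubly graded submodule of $M'$. If it contained
a homogeneous $m'\ne0$, then $M\to K'$ would be a nonzero morphism in $\cC$
annihilating $\Y(z)$, contrary to the universal property. \epfv

Let $T$ be a bracketed tensor product of objects $W_1,\dots,W_r$. Let $F_T$
be the corresponding composite of operators $\Y$, applied to
$w_1,\dots,w_r$, with one variable for each $\boxtimes$. It is a series
indexed by the intermediate weights.

\begin{lemma}\label{mono}
Let $w'\in T'$. There is a polynomial $p\ne0$ such that $p(\sigma_u)$
annihilates every term of $\langle w',F_T\rangle$, for every variable $u$.
Hence $\langle w',F_T\rangle$ is a logarithmic series, and its exponents
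lie in finitely many classes modulo the integers. If it converges absolutely
to $0$ on a nonempty open set for all $w_1,\dots,w_r$, then $w'=0$.
\end{lemma}
\pf Since $\Y(e^{2\pi i})$ is a $P(1)$-intertwining map, it equals
$\theta\,\Y(1)$ for a module endomorphism $\theta$. By (\ref{YI}),
$\sigma_z\Y(z)=\theta\,\Y(z)$. By functoriality, each $\sigma_u$ therefore
acts on the terms of $F_T$ as an endomorphism of $T$. These endomorphisms
preserve a finite-dimensional subspace of $T'$ containing $w'$. Let $p$ be
the product of their characteristic polynomials on it.

For homogeneous vectors, each term has the form $z^aq(\log z)$, and $a$
determines the intermediate weights. If the term is nonzero, then
$p(e^{2\pi ia_j})=0$ for all $j$, and $q$ has degree less than $\deg p$ in
each variable. This proves the second assertion. For the third, all the
terms vanish by Lemma \ref{series}(a), and Lemma \ref{span} applies to each
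$\boxtimes$ in turn. \epfv

In particular, a module map from $T$ is determined by its effect on the
sum of $F_T$. Also, absolute convergence on an open set for one choice of
the logarithms implies it for all choices.

\begin{lemma}\label{braid}
There are natural isomorphisms $\cR^\pm:W_1\boxtimes W_2\to W_2\boxtimes W_1$
such that
\begin{equation}\label{R}
\cR^\pm\Y(w_1,z)w_2=e^{zL(-1)}\Y(w_2,e^{\pm\pi i}z)w_1,
\end{equation}
and $\cR^-_{W_2,W_1}$ is the inverse of $\cR^+_{W_1,W_2}$. The iterate
$\Y(\Y(w_1,u)w_2,z)w_3$ converges absolutely for $|z|>|u|>0$. For small
$u$, with $\log(z-u)$ and $\log(z+u)$ taken near $\log z$,
\begin{align}
(1\boxtimes\cR^\pm)\Y(w_1,z)\Y(w_2,u)w_3
&=e^{uL(-1)}\Y(w_1,z-u)\Y(w_3,e^{\pm\pi i}u)w_2,\label{R1}\\
(\cR^\pm\boxtimes1)\Y(\Y(w_1,u)w_2,z)w_3
&=\Y(\Y(w_2,e^{\pm\pi i}u)w_1,z+u)w_3.\label{R2}
\end{align}
\end{lemma}
\pf By Lemma \ref{cov}, the right-hand side of (\ref{R}) is a
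$P(z)$-intertwining map. This defines $\cR^\pm$ at $z=1$, and conjugation by
$z^{L(0)}$ gives (\ref{R}) for all $z$. Naturality and the statement about
inverses follow from (\ref{R}). Term by term,
\begin{equation}\label{R3}
\cR^+\Y(\Y(w_1,u)w_2,z)w_3=e^{zL(-1)}\Y(w_3,e^{\pi i}z)\Y(w_1,u)w_2,
\end{equation}
so the iterate converges by Assumption \ref{as2}.

By Lemma \ref{mono} and the lower bound on weights, a matrix coefficient
of a product or iterate, with outer variable $z$ and inner variable $u$, is
a finite sum of functions $u^a(\log u)^kg(z,u)$ with $g$ holomorphic at
$u=0$. For small $u$, replacing $z$ by $z+cu$ therefore amounts to applying
$e^{cu\,d/dz}$ and collecting powers of $u$. By (\ref{der}), the right-hand
sides of (\ref{R1}) and (\ref{R2}) become
\[
\Y(w_1,z)e^{uL(-1)}\Y(w_3,e^{\pm\pi i}u)w_2,\qquad
\Y(e^{uL(-1)}\Y(w_2,e^{\pm\pi i}u)w_1,z)w_3 .
\]
These are the left-hand sides, by (\ref{R}). \epfv

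\section{The associativity isomorphisms}

In this section we expand the Ward identity for three points $t,0,c$ in
powers of $t$, and deduce associativity.

Fix $c\ne0$. Put $X=W_1\otimes W_2$, graded by the sum of the weights, and
$Z=W'\otimes W_3$. Define operators on $Z$ by
\[
(w'\otimes w_3)v[f]_\out=w'v[f]_\infty\otimes w_3-w'\otimes v[f]_cw_3 .
\]
An intertwining map $W_1\otimes W_2\otimes W_3\to\overline W$ at $(t,0,c)$ is
a pairing $\Phi_t:Z\times X\to\C$, compatible with the $\tilde A$-gradings,
such that
\begin{equation}\label{ward3}
\Phi_t(\zeta v[f]_\out,\xi)=\Phi_t(\zeta,v[f]_\inn\xi).
\end{equation}
By partial fractions, it suffices to take $f$ of one of the forms
\begin{align*}
\text{(I)}\quad f&=x^a(x-t)^b=\textstyle\sum_kf_kx^k
&&\text{(expanded at $\infty$)},\\
\text{(II)}\quad f&=x^a(x-c)^b=\textstyle\sum_kf_kx^k
&&\text{(expanded at $0$)},
\end{align*}
with $a,b$ integers. In the same notation, an intertwining map
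$(W_1\boxtimes W_2)\otimes W_3\to\overline W$ at $(0,c)$ is a
grading-compatible pairing $J$ such that
\begin{equation}\label{outer}
J(\zeta v[f]_\out,m)=\sum_kf_kJ(\zeta,v_km)\qquad\text{for $f$ of type (II)},
\end{equation}
and the Ward identity for $\Y(t)$ reads
\begin{equation}\label{inner}
\pi_n\Y(t)v[f]_\inn\xi=\sum_kf_kv_k\pi_{n-d_k}\Y(t)\xi
\qquad\text{for $f$ of type (I)}.
\end{equation}

\begin{lemma}\label{coeff}
Let $0<|t_0|<|c|$, and let $\Phi_{t,n}$ $(n\in\C)$ be pairings
$Z\times X\to\C$. Suppose that $\Phi_{t,n}(\zeta,\xi)$ is $t^{n-\wt\xi}$
times a polynomial in $\log t$, and that
$\Phi_t(\zeta,\xi)=\sum_n\Phi_{t,n}(\zeta,\xi)$ is a logarithmic series
converging absolutely near $t_0$. Then (\ref{ward3}) holds near $t_0$ if
and only if, for all $n$ and for $t$ near $t_0$,
\begin{align}
\Phi_{t,n}(\zeta,v[f]_\inn\xi)
&=\sum_kf_k\Phi_{t,n-d_k}(\zeta v[x^k]_\out,\xi)
&&\text{for $f$ of type {\rm(I)}},\label{c1}\\
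\Phi_{t,n}(\zeta v[f]_\out,\xi)
&=\sum_kf_k\Phi_{t,n+d_k}(\zeta,v[x^k]_\inn\xi)
&&\text{for $f$ of type {\rm(II)}}.\label{c2}
\end{align}
\end{lemma}
\pf The expansion (I) converges near $c$ and the expansion (II) converges
near $t$. Hence
\[
\zeta v[f]_\out=\sum_kf_k\,\zeta v[x^k]_\out\ \text{ in case (I)},\qquad
v[f]_\inn\xi=\sum_kf_k\,v[x^k]_\inn\xi\ \text{ in case (II)}.
\]
Each is a Laurent series in $t$ with values in a finite-dimensional space,
convergent for $0<|t|<|c|$. Substitute in (\ref{ward3}) and multiply the
absolutely convergent series. Both sides become logarithmic series in $t$.

By the binomial theorem, $v[x^a(x-t)^b]_\inn\xi$ is a finite sum of terms
$t^j\xi_j$, with $\xi_j$ independent of $t$ and
$\wt\xi_j-j=\wt\xi+d_{a+b}$. In case (I), $f_k$ is a constant multiple of
$t^{a+b-k}$. So (\ref{c1}) equates the terms of (\ref{ward3}) with exponent
$n-\wt\xi-d_{a+b}$, and (\ref{c2}) equates those with exponent $n-\wt\xi$.
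Now apply Lemma \ref{series}(a). \epfv

\begin{corol}\label{sew}
For $|c|>|t|>0$, the product $\Y(w_3,c)\Y(w_1,t)w_2$ is an intertwining map
at $(t,0,c)$.
\end{corol}
\pf Put $J(w'\otimes w_3,m)=\langle w',\Y(w_3,c)m\rangle$ and
$\Phi_{t,n}(\zeta,\xi)=J(\zeta,\pi_n\Y(t)\xi)$. Lemma \ref{coeff} applies,
by Assumption \ref{as2} and Lemma \ref{mono}. Using (\ref{inner}) for $f$
and then (\ref{outer}) for $x^k$ gives (\ref{c1}). Using (\ref{outer}) for
$f$ and then (\ref{inner}) for $x^k$ gives (\ref{c2}). \epfv

The converse is the main step.

\begin{propo}\label{factor}
Let $|c|>1$. For $t$ near $1$, let $\Phi_t$ be an intertwining map at
$(t,0,c)$, holomorphic in $t$, with
$\frac{d}{dt}\Phi_t(\zeta,\xi)=\Phi_t(\zeta,(L(-1)\otimes1)\xi)$. Suppose that
each functional $\Phi_1(w'\otimes w_3,\cdot)$ is expandable. Then there is an
intertwining map $J:(W_1\boxtimes W_2)\otimes W_3\to\overline W$ at $(0,c)$
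such that, for $t$ near $1$,
\[
\Phi_t(\zeta,\xi)=\sum_nJ(\zeta,\pi_n\Y(t)\xi).
\]
\end{propo}
\pf Let $\lambda_n(\zeta)$ be the terms of the expansion of
$\Phi_1(\zeta,\cdot)$. By uniqueness they extend linearly to all
$\zeta\in Z$ and are $\tilde A$-homogeneous when $\zeta$ is. Let $L(0)$ act on
$X$ as $L(0)\otimes1+1\otimes L(0)$, and put
$G(s,\xi)=\Phi_{e^s}(\zeta,e^{sL(0)}\xi)$. Since
$e^sL(-1)e^{sL(0)}=e^{sL(0)}L(-1)$, we have $\partial_sG(s,\xi)=G(s,D\xi)$.
So the Taylor series of $G$ is the right-hand side of (\ref{taylor}).
Therefore $\Phi_t=\sum_n\Phi_{t,n}$, where
\[
\Phi_{t,n}(\zeta,\xi)=(\lambda_n(\zeta)t^D)(t^{-L(0)}\xi),
\]
and Lemma \ref{coeff} applies with $t_0=1$.

Put $t=1$ in (\ref{c1}). For $f=x^k$ it says that
$\lambda_n(\zeta)v[x^k]_\inn=\lambda_{n-d_k}(\zeta v[x^k]_\out)$. Thus the span
$U$ of all the $\lambda_n(\zeta)$ is doubly graded and stable. For general
$f$ of type (I) it then says that
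\begin{equation}\label{compat}
\lambda v[f]_\inn=\sum_kf_k\,\lambda v[x^k]_\inn\qquad(\lambda\in U).
\end{equation}

Let $\lambda=\lambda_n(w'\otimes w_3)$. By (ii) we have $U_\lambda=M'$ for an
object $M$, and $U_\lambda\subset U$. Equation (\ref{compat}) is the Ward
identity for the evaluation map $X\to\overline M$, which is therefore a
$P(1)$-intertwining map. By the universal property,
$\lambda=\langle m',\Y(1)\,\cdot\,\rangle$ for some
$m'\in(W_1\boxtimes W_2)'$ of weight $n$. By Lemma \ref{span}, $m'$ is unique.
Define $J(w'\otimes w_3,\cdot)$ to be $m'$ on the subspace of weight $n$.
This gives a pairing compatible with the $\tilde A$-gradings.

Since $\Y(1)D=L(0)\Y(1)$, formula (\ref{YI}) gives
$\Phi_{t,n}(\zeta,\xi)=J(\zeta,\pi_n\Y(t)\xi)$. Finally, (\ref{c2}) together
with (\ref{inner}) for $x^k$ gives (\ref{outer}) for $m=\pi_n\Y(1)\xi$, and
these vectors span $W_1\boxtimes W_2$. \epfv

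\begin{theo}\label{assoc}
There is a unique natural isomorphism
$\A:W_1\boxtimes(W_2\boxtimes W_3)\to(W_1\boxtimes W_2)\boxtimes W_3$ such
that, for real $z_1>z_2>z_1-z_2>0$,
\begin{equation}\label{A}
\A\,\Y(w_1,z_1)\Y(w_2,z_2)w_3=\Y(\Y(w_1,z_1-z_2)w_2,z_2)w_3 .
\end{equation}
\end{theo}
\pf By Corollary \ref{sew} and Lemma \ref{cov},
\[
\Phi_t=e^{-2L(-1)}\Y(w_1,2+t)\Y(w_2,2)w_3
\]
is an intertwining map at $(t,0,-2)$. It satisfies the hypotheses of
Proposition \ref{factor}, by (\ref{der}) and Assumption \ref{as3}. For the
resulting $J$, the map $e^{2L(-1)}J$ is a $P(2)$-intertwining map. So it
equals $\alpha\,\Y(2)$ for a module map
\[
\alpha:(W_1\boxtimes W_2)\boxtimes W_3\to W_1\boxtimes(W_2\boxtimes W_3).
\]
Thus $\alpha$ takes the iterate in (\ref{A}) to the product when $z_2=2$ and
$z_1$ is near $3$. By analyticity in $z_1$ and conjugation by $e^{sL(0)}$, it
does so throughout the stated range. By Lemma \ref{mono}, $\alpha$ is unique,
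natural and surjective.

Let $\delta$ denote the dimension of the homogeneous subspace of a fixed
bidegree. The surjectivity of $\alpha$ for both orders of the factors, and
the isomorphisms $\cR^+$, give
\begin{align*}
\delta(W_1\boxtimes(W_2\boxtimes W_3))
&\le\delta((W_1\boxtimes W_2)\boxtimes W_3)
=\delta(W_3\boxtimes(W_2\boxtimes W_1))\\
&\le\delta((W_3\boxtimes W_2)\boxtimes W_1)
=\delta(W_1\boxtimes(W_2\boxtimes W_3)).
\end{align*}
These numbers are finite, so $\alpha$ is bijective. Put $\A=\alpha^{-1}$.
\epfv

\begin{rema}\label{other}{\rm
The expansion condition has a second form, in which iterates are expandable
as functionals of $w_2\otimes w_3$. Either form may be assumed. With the
second, use the iterate $Y(Y(\mathbf 1,\frac12)u,1)m=Y(u,1)m$ in the proof of
Lemma \ref{span}. Then apply Proposition \ref{factor} to
$\Phi_t=\Y(\Y(w_1,\frac32-t)w_2,t)w_3$, with the factors in the order
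$W_2,W_3,W_1$ and with $c=\frac32$. This is an intertwining map by
(\ref{R3}), Corollary \ref{sew} and Lemma \ref{cov}, and it has the required
derivative by (\ref{der}). One obtains $\A$ directly, and the dimension
count is the same.}
\end{rema}

\section{The braided tensor category structure}

In this section we extend Theorem \ref{assoc} to four modules, list the data
of the braided tensor category, and prove coherence.

\subsection{Composites of three intertwining operators}

Put $z_4=0$ and $z_{jk}=z_j-z_k$. Let $\mathcal Z$ be the set of
$(z_1,z_2,z_3)$ with all $z_{jk}\ne0$, $j<k$, and call
$z_1>z_2>z_3>0$ the {\it chamber}. Let $T$ be a bracketing of
$W_1\boxtimes W_2\boxtimes W_3\boxtimes W_4$. In $F_T$, give the variable
$z_{jk}$ to the operator whose left factor ends in $W_j$ and whose right
factor ends in $W_k$.

Each arrow $\phi:S\to T$ of the pentagon replaces a product in variables
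$x,y$ by an iterate in $x-y,y$. It leaves untouched a third operator, with
variable $t$:
\[
\begin{array}{l|c|c|l}
S\to T&\phi&(x,y,t)&\text{untouched operator}\\ \hline
1(2(34))\to(12)(34)&\A&(z_1,z_2,z_3)&\text{innermost}\\
(12)(34)\to((12)3)4&\A&(z_2,z_3,z_{12})&\text{innermost}\\
1(2(34))\to1((23)4)&1\boxtimes\A&(z_2,z_3,z_1)&\text{outermost}\\
1((23)4)\to(1(23))4&\A&(z_1,z_3,z_{23})&\text{innermost}\\
(1(23))4\to((12)3)4&\A\boxtimes1&(z_{13},z_{23},z_3)&\text{outermost}
\end{array}
\]

Define a region $\Delta_T$ as follows. The three variables of $F_T$ are
nonzero, and whenever the output of one operator is an input of another, the
variable of the first has modulus less than one third of that of the second.
This is a connected Reinhardt domain in those variables. It lies in
$\mathcal Z$ by the triangle inequality, and its points with positive
variables lie in the chamber.

Let $G$ be a $\overline T$-valued multivalued analytic function on
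$\mathcal Z$, with a distinguished branch on the chamber. Continued from the
positive points of $\Delta_T$, it gives a function of the logarithms of the
three variables. We say that $G$ {\it expands to} $F_T$ if $F_T$ converges
absolutely to this function on $\Delta_T$.

\begin{lemma}\label{step}
For each arrow $\phi:S\to T$ above, if $G$ expands to $F_S$, then $\phi G$
expands to $F_T$.
\end{lemma}
\pf Fix a homogeneous $w'\in T'$ and put $g=\langle w',\phi G\rangle$. Choose
one polynomial $p$ as in Lemma \ref{mono} for both $w'\phi\in S'$ and
$w'\in T'$. Collect terms according to the powers of $t$ and $\log t$:
\[
\langle w',\phi F_S\rangle=\sum_{a,k}P_{a,k}(x,y)\,t^a(\log t)^k,\qquad
\langle w',F_T\rangle=\sum_{a,k}Q_{a,k}(x-y,y)\,t^a(\log t)^k .
\]
Fixing $(a,k)$ replaces the untouched operator by a single vector if it is
innermost, and by a single element of a contragredient module if it is
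outermost. So $P_{a,k}$ and $Q_{a,k}$ are matrix coefficients of a product and
an iterate of two operators. They converge for $|y|<|x|$ and for
$|x-y|<|y|$, respectively. By (\ref{A}) they agree for $x>y>x-y>0$.

Let $B$ be the set of $(x,y)$ with $x$, $y$ and $x-y$ nonzero. Let $E$ be the
set of $(x,y,t)$ with $(x,y)\in B$ and
\[
0<|t|<\min(|x|,|y|,|x-y|)\qquad\text{or}\qquad|t|>\max(|x|,|y|,|x-y|),
\]
according as the untouched operator is innermost or outermost. Up to sign,
each $z_{jk}$ is $t$, $u$ or $u\pm t$ with $u\in\{x,y,x-y\}$. Hence
$E\subset\mathcal Z$. The points of $E$ with $x>y>0$ and $t>0$ lie in the
chamber, and from them we continue $g$ to the universal cover of $E$.

The function $p(\sigma_t)g$ vanishes on the branch over $E\cap\Delta_S$ given
by $F_S$, hence on the whole cover. By Lemma \ref{series}(b),
\[
g=\sum_{a,k}g_{a,k}(x,y)\,t^a(\log t)^k,
\]
with coefficients holomorphic on the universal cover of $B$. By uniqueness,
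$g_{a,k}=P_{a,k}$ for $0<y<x/3$, and so for $0<y<x$. Therefore $g_{a,k}$ equals
$Q_{a,k}$ for $x>y>x-y>0$, and so on the branch over $|x-y|<|y|$ continued from
these points.

Every $Q_{a,k}$ is annihilated by $p(\sigma_{x-y})$ and $p(\sigma_y)$. So these
two operators and $p(\sigma_t)$ annihilate $g$ over $E\cap\Delta_T$, hence over
$\Delta_T$. By Lemma \ref{series}(b), $g$ is the sum of an absolutely convergent
logarithmic series in $x-y,y,t$ on $\Delta_T$. Uniqueness, first in $t$ and
then in $x-y,y$, shows that this series is $\langle w',F_T\rangle$. \epfv

\subsection{The data of the braided tensor category structure}

\begin{lemma}\label{unit}
There is a natural isomorphism $l:V\boxtimes W\to W$ with
$l\,\Y(u,z)w=Y(u,z)w$.
\end{lemma}
\pf Let $I:V\otimes W\to\overline M$ be a $P(1)$-intertwining map, and put
$\eta(w)=I(\mathbf 1\otimes w)$. We have $v[f]_1\mathbf 1=0$ when $f$ is regular
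at $1$. So (\ref{ward}) with $f=x^k$ shows that $\eta$ commutes with all modes,
including $L(0)$. Hence $\eta$ takes values in $M$ and is a module map. With
$f=(x-1)^{-1}$, (\ref{ward}) gives $I(u\otimes w)=\eta Y(u,1)w$, and this
equation determines $\eta$. Thus $(W,Y(\cdot,1))$ has the universal property of
$V\boxtimes W$. \epfv

We take the bifunctor $\boxtimes$, the unit object $V$, the associativity
isomorphism $\A$, the braiding $\cR=\cR^+$, and the unit isomorphisms $l$ and
$r=l\cR$. Note that
\[
l^{-1}w=\Y(\mathbf 1,z)w,\qquad r\,\Y(w,z)\mathbf 1=e^{zL(-1)}w .
\]
These are the data of \cite[Section 12.2]{HLZ}. To see this, realize the
$P(z)$-tensor product for $z>0$ as $(W_1\boxtimes W_2,\Y(z))$. Parallel
transport along the positive real axis is then the identity, so (\ref{A}) is
the defining property of the associativity isomorphism there. Transport from
$-1$ to $1$ through the upper half plane selects $\log(-1)=\pi i$, as in
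(\ref{R}) for $\cR^+$.

\subsection{The coherence properties}

\begin{theo}\label{main}
Under Assumptions \ref{as1}, \ref{as2} and \ref{as3},
$(\cC,\boxtimes,V,\A,\cR,l,r)$ is a braided tensor category, that is, a braided
monoidal category with $\C$-bilinear tensor product.
\end{theo}
\pf {\it The pentagon.} Put $S=1(2(34))$ and $T=((12)3)4$. By Assumption
\ref{as2}, the product $F_S$ continues to a multivalued analytic function $G$
on $\mathcal Z$, and $G$ expands to $F_S$. Let $\phi_1,\phi_2:S\to T$ be the two
routes around the pentagon. By Lemma \ref{step}, both $\phi_1G$ and $\phi_2G$
expand to $F_T$. So they agree on $\Delta_T$, hence on the chamber, where
$G=F_S$. By Lemma \ref{mono}, $\phi_1=\phi_2$.

\medskip
{\it The hexagons.} Let $H$ be the closed lower half plane with $0$ and $1$
removed. On $H$ take $\arg z$ and $\arg(z-1)$ in $[-\pi,0]$, and put
$-z=e^{\pi i}z$ and $1-z=e^{\pi i}(z-1)$. Since $H$ is simply connected, the
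product $\Y(w_1,z)\Y(w_2,1)w_3$ continues from $|z|>1$ to a single-valued
function $F$ on $H$.

Apply to $F$, one after another, the maps in the first column of the following
table. At each stage the result is given by the series in the second column,
on the part of $H$ in the third.
\[
\begin{array}{l|l|l|l}
\text{map}&\text{result}&\text{region}&\text{reason}\\ \hline
\A&\Y(\Y(w_1,z-1)w_2,1)w_3&|z-1|<1&(\ref{A}),\ 1<z<2\\
\cR\boxtimes1&\Y(\Y(w_2,1-z)w_1,z)w_3&|1-z|<|z|&(\ref{R2}),\ z\text{ near }1\\
\A^{-1}&\Y(w_2,1)\Y(w_1,z)w_3&|z|<1&(\ref{A}),\ \frac12<z<1\\
1\boxtimes\cR&e^{zL(-1)}\Y(w_2,1-z)\Y(w_3,-z)w_1&|z|<|1-z|
&(\ref{R1}),\ z\text{ near }0\\
\A&e^{zL(-1)}\Y(\Y(w_2,1)w_3,-z)w_1&|z|>1&(\ref{A}),\ z<-1
\end{array}
\]
Indeed, each row follows from the preceding one on the set in the last column.
(In the three uses of (\ref{A}), all the variables have argument $0$.) The
identity theorem extends the equality to the stated region, which meets $H$ in
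a connected set.

By (\ref{R}), the last series is $\cR_{W_1,W_2\boxtimes W_3}F$. By Lemma
\ref{mono} and conjugation by $e^{sL(0)}$,
\[
\A\,(1\boxtimes\cR)\,\A^{-1}(\cR\boxtimes1)\,\A=\cR_{W_1,W_2\boxtimes W_3}.
\]
This is the first hexagon. The same argument in the upper half plane, with
$e^{-\pi i}$ in place of $e^{\pi i}$, proves this identity for $\cR^-$. Since
$\cR^-_{W_1,W_2}=\cR_{W_2,W_1}^{-1}$, that is the second hexagon for $\cR$.

\medskip
{\it The triangle.} Let $z_1>z_2>z_1-z_2>0$. By (\ref{A}), (\ref{der}) and
Taylor's theorem,
\begin{align*}
(r\boxtimes1)\,\A\,(1\boxtimes l^{-1})\Y(w_1,z_1)w_2
&=(r\boxtimes1)\Y(\Y(w_1,z_1-z_2)\mathbf 1,z_2)w_2\\
&=\Y(e^{(z_1-z_2)L(-1)}w_1,z_2)w_2=\Y(w_1,z_1)w_2 .
\end{align*}
Hence $(r\boxtimes1)\A=1\boxtimes l$. \epfv

\end{document}
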